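\documentclass[a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{a4wide}

\parskip\smallskipamount

\let\set\mathbb
\def\Alt{\operatorname{Alt}}
\def\Sym{\operatorname{Sym}}
\def\Gal{\operatorname{Gal}}
\def\cK{\mathcal K}
\def\cL{\mathcal L}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Quadrant Walks with Long Steps: Holonomy Forces a Finite Orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Consider weighted walks in the quarter plane whose steps are not contained in a
  half-plane. Suppose that in each coordinate the longest forward jump and the longest
  backward jump are coprime, at least~$2$, and of sum at least~$7$. We prove that if the
  orbit of the model is infinite, then the counting function satisfies no algebraic
  differential equation in any of its three variables. This holds for all positive weights
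  and every starting point from which the walk can get away from the axes. Coprimality can
  be weakened to a condition on two Galois groups. We also solve a new family of holonomic
  models with arbitrarily long steps in all four directions.
\end{abstract}

\maketitle

\section{Introduction}

Which lattice walks in the quarter plane have a holonomic counting function? Take a finite
set of steps $(i,j)\in\set Z^2$ with positive weights~$w_{ij}$, and record it in the step
polynomial $S(x,y)=\sum w_{ij}x^iy^j$. Fix a starting point $(a,b)\in\set N^2$, let
$f(n;i,j)$ be the total weight of the $n$-step walks from $(a,b)$ to $(i,j)$ that visit only
points of~$\set N^2$, and put
\[
  F(t;x,y):=\sum_{n,i,j\geq0}f(n;i,j)x^iy^jt^n.
\]
The series is \emph{holonomic} if it satisfies, in each of its variables, a linear
differential equation with coefficients in $\set C[t,x,y]$. It is \emph{D-algebraic} in a
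variable if it satisfies a nontrivial algebraic differential equation in that variable over
the same ring, linear or not.

For steps in $\{-1,0,1\}^2$ the question is settled. Kauers, Koutschan and
Zeilberger~\cite{KKZ} proved Gessel's formula for the excursions of the most stubborn model,
and Bostan and Kauers~\cite{BK} showed that its complete counting function is algebraic.
Bousquet-M\'elou and Mishna~\cite{BMM} attached a group to each model, and holonomy turned
out to be equivalent to the finiteness of this group; see \cite{KR,BRS} for the negative
direction and \cite{DER,Har} for weighted models. The D-algebraic cases were determined
in~\cite{BBR,DHRS}. The general arguments behind these results rely on the fact that the
curve $tS(x,y)=1$ has genus at most one and carries two involutions.

Longer steps destroy both properties. Bousquet-M\'elou and Petkov\v sek~\cite{BMP} gave a
non-holonomic example, and Fayolle and Raschel~\cite{FR} described the obstacles met by the
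analytic method. Bostan, Bousquet-M\'elou and Melczer~\cite{BBM} found a substitute for the
group. Starting from the pair of indeterminates $(x,y)$, change one coordinate at a time,
within the algebraic closure of $\set C(x,y)$, without changing the value of~$S$. The set of
pairs that can be reached is the \emph{orbit} of the model. These authors solved many models
with a finite orbit, among them all \emph{Hadamard} models $S=U(x)+V(x)T(y)$, and collected
evidence that an infinite orbit still prevents holonomy. Their tool for disproving holonomy
is the irrationality of an asymptotic exponent, which says nothing when that exponent happens
to be rational. Bonnet and Hardouin~\cite{BH} gave the orbit a Galois structure and used it
to prove the algebraicity of some models with small backward steps.

We are concerned with steps that are long in every direction. Let $m_1,M_1,m_2,M_2$ be the
longest jumps to the west, east, south and north, and put $n_k=m_k+M_k$. The equation
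$tS(x,y)=1$ has $n_1$ solutions~$x$ and $n_2$ solutions~$y$. Let $G_1\subseteq\Sym(n_1)$ and
$G_2\subseteq\Sym(n_2)$ be its Galois groups over $\set C(t,y)$ and $\set C(t,x)$,
respectively. We always assume that the steps are not contained in a closed half-plane
through the origin, and that the walks from $(a,b)$ reach points arbitrarily far from both
axes.

\begin{thm}\label{main}
  Suppose that for $k=1,2$ we have $m_k,M_k\geq2$, $n_k\geq7$ and
  $G_k\supseteq\Alt(n_k)$. The last condition is automatic if $\gcd(m_k,M_k)=1$.
  If the orbit is infinite, then $F(t;x,y)$ is not D-algebraic in~$t$, nor in~$x$, nor
  in~$y$. In particular, it is not holonomic.
\end{thm}

Nothing is assumed about asymptotic exponents, about the shape of the convex hull of the
steps, or about genericity of the weights. For instance, the theorem covers every model
(subject to our two standing assumptions) whose steps have the bounding box
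$[-3,4]\times[-3,4]$. The proof also shows that for these models the finiteness of the orbit
can be read off after three moves.

Finite orbits do occur under the hypotheses of the theorem, and not only for Hadamard models.
Let $p,r\geq1$, let $c_0,\dots,c_p,d_1,\dots,d_r\geq0$ with $c_pd_r\neq0$, and consider
\begin{equation}\label{tandem}
  S(x,y)=\sum_{k=0}^p c_k\sum_{\substack{i+j=k\\ i,j\geq0}}x^{-i}y^j
        +\sum_{k=1}^r d_k\sum_{\substack{i+j=k+1\\ i,j\geq1}}x^iy^{-j}.
\end{equation}
Here $m_1=M_2=p$ and $M_1=m_2=r$. For $r=1$ these are the tandem walks that encode bipolar
orientations~\cite{KMSW}, which were solved in~\cite{BFR}. We have not found the general case
in the literature.

\begin{thm}\label{second}
  The models \eqref{tandem} have a finite orbit, and for walks starting at the origin their
  counting function is holonomic.
\end{thm}

The proof of Theorem~\ref{main} has an analytic half and a group-theoretic half. In
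Section~\ref{escape} we derive from $F$ a single nonzero function that satisfies homogeneous
equations of first order, however long the steps are. In Section~\ref{groups} we show that an
infinite orbit has so many automorphisms that no D-algebraic function can satisfy these
equations. Theorem~\ref{second} is proved in Section~\ref{family}. Our results concern the
complete series, and we make no claim about specializations such as $F(t;0,0)$.

\section{The Escape Function}\label{escape}

In this section and the next, the hypotheses of Theorem~\ref{main} on $m_k$, $M_k$ and $G_k$
are in force. We fix a real number $t_0$, transcendental over the field generated by the
weights, with $0<t_0<1/\min_{x,y>0}S(x,y)$.

\subsection{Walks that never leave}

Write $K=1-tS$. Consider the walks that leave the quadrant for the first time with their last
step. Let $A$ count those that land at a negative ordinate, and let $B$ count the others.
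Appending a step to a quadrant walk gives
\begin{equation}\label{kernel}
  KF=x^ay^b-A-B,\qquad A=\sum_{j=1}^{m_2}A_j(t;x)\,y^{-j},\qquad
  B=\sum_{i=1}^{m_1}B_i(t;y)\,x^{-i}.
\end{equation}
Each $A_j$ is a linear combination, over $\set C[t,x,x^{-1}]$, of the coefficients
$[y^l]F$ with $l<m_2$.

For real $t$ near~$t_0$, the region $\{x,y>0:tS(x,y)\leq1\}$ is compact, and it is strictly
convex in logarithmic coordinates. Let $p_1=(x_+,y_c)$ be its rightmost point and
$p_2=(x_c,y_+)$ its topmost point, so that $x_c<x_+$ and $y_c<y_+$. At interior points of the
region we have $F\leq x^ay^b/K$. All coefficients being nonnegative, it follows that the $A_j$
converge for $0<|x|<x_+$ and the $B_i$ for $|y|<y_+$, locally uniformly in~$t$.

For $t=t_0$, let $J$ be the boundary arc from $p_1$ to $p_2$ along which the partial
derivatives $S_x$ and $S_y$ are positive. Near the inner points of~$J$ we define a holomorphic
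function of two variables by
\[
  \Delta(x,y):=\bigl(x^ay^b-A-B\bigr)\big|_{t=1/S(x,y)}.
\]
Since $A+B$ counts all exiting walks, this definition treats the two coordinates alike.

The function $\Delta$ is positive at the inner points of~$J$. Indeed, at such a point the
numbers $t_0w_{ij}x^iy^j$ are the step probabilities of a random walk, and $\Delta/(x^ay^b)$
is the probability that this walk never leaves the quadrant. Both components of its drift are
positive, so by the law of large numbers it has a positive chance to survive once it is far
from the axes, and by assumption it can get there. As a function of the starting point,
$\Delta$ is one of the harmonic functions of Ignatiouk-Robert and Loree~\cite{IL}. We will
keep the starting point fixed and vary $(x,y)$.

\subsection{Reflecting at the ends of the arc}

Put $m=m_2$, and regard $Y^mK(t;x,Y)$ as a polynomial in~$Y$. For real $x$ slightly less
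than~$x_+$ it has two positive roots $y'<y$ near~$y_c$. On the circles of intermediate radius
we have $|tS|<1$. By Rouch\'e's theorem there are exactly $m$ roots of modulus at most~$y'$,
which we call small, and all other roots have modulus at least~$y$.

The exponents of $y$ in $S$ have no common divisor, because $G_2$ is primitive. Hence for
$x=x_+$ the only root on the circle $|Y|=y_c$ is $y_c$ itself, and this root is double. The
set $I$ of the $m-1$ small roots other than~$y'$ therefore stays away from that circle, and
\[
  q(Y):=\prod_{\eta\in I}(Y-\eta),\qquad y+y',\qquad yy'
\]
depend holomorphically on $(t,x)$ near $(t_0,x_+)$. With $t=1/S(x,y)$, we obtain a
holomorphic involution $\sigma(x,y)=(x,y')$ of a neighborhood of $p_1$ in~$\set C^2$. It fixes
$x$ and~$t$.

\begin{lemma}\label{reflect}
  The functions $\Delta$ and $\hat A_j(x,y):=A_j(1/S(x,y);x)$ extend holomorphically
  from $J$ to a neighborhood of~$p_1$, where they satisfy
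  \begin{align}
    \Delta\circ\sigma&=R\,\Delta,\qquad
      R=-\Bigl(\frac y{y'}\Bigr)^m\prod_{\eta\in I}\frac{y'-\eta}{y-\eta},\label{refl}\\
    \Delta&=\sum_{j=1}^m\bigl(\hat A_j\circ\sigma-\hat A_j\bigr)\,y^{-j}.\label{jump}
  \end{align}
  The same holds at $p_2$ with the roles of the coordinates exchanged.
\end{lemma}

\begin{proof}
  Let $t$ be real and near~$t_0$, and let $x$ be real and slightly less than~$x_+$. The
  function $g(Y)=Y^m\bigl(x^aY^b-B(t;x,Y)\bigr)$ is holomorphic for $|Y|<y_+$, and
  $F(t;x,Y)$ is holomorphic for $|Y|<y$. By~\eqref{kernel}, the function $g(Y)-Y^mA(t;x,Y)$
  vanishes at the $m$ small roots, counted with multiplicity. Since $Y^mA$ is a polynomial of
  degree less than~$m$, it is the interpolation polynomial of $g$ at these roots. Hermite's
  formula gives
  \[
    g(Y)-Y^mA(t;x,Y)=\frac{q(Y)(Y-y')}{2\pi i}
      \oint\frac{g(\zeta)\,d\zeta}{q(\zeta)(\zeta-y')(\zeta-Y)},
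  \]
  where the contour is a fixed circle of radius between $y_c$ and~$y_+$. This exhibits the
  $\hat A_j$ as holomorphic functions near~$p_1$. Setting $Y=y$, we find
  \[
    y^m\Delta=\alpha\cdot(y-y')\,q(y),\qquad
    \alpha=\frac1{2\pi i}\oint\frac{g(\zeta)\,d\zeta}{q(\zeta)(\zeta-y')(\zeta-y)}.
  \]
  These identities hold on an open subset of~$\set R^2$, and so they continue analytically to
  a neighborhood of~$p_1$. Both $\alpha$ and the coefficients of $q$ are invariant
  under~$\sigma$, which proves~\eqref{refl}. Finally, $\sum_j(\hat A_j\circ\sigma)Y^{m-j}$
  interpolates $g$ at $I\cup\{y\}$. Its value at $y$ is therefore $g(y)$, which
  proves~\eqref{jump}.
\end{proof}

\subsection{Inheriting differential equations}

Let $C$ be the irreducible component of the curve $t_0S(x,y)=1$ that contains~$J$, and let
$\cK$ be its function field. Any two nonzero $\set C$-derivations of $\cK$ are proportional,
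so the following statement does not depend on the choice of a derivation.

\begin{lemma}\label{inherit}
  If $F$ is D-algebraic in one of the variables $t,x,y$, then the restriction of $\Delta$ to
  $C$ is D-algebraic over~$\cK$.
\end{lemma}

\begin{proof}
  Suppose that $F$ is D-algebraic in $x$ or in~$t$. Divide its equation by the largest
  possible power of~$y$ and set $y=0$. This shows that $F(t;x,0)$ is D-algebraic in the same
  variable. So is $(F-F(t;x,0))/y$, since D-algebraic elements form a field. By induction, all
  $[y^l]F$, and hence all~$A_j$, are D-algebraic in that variable over $\set C(t,x)$. As
  $\sigma$ fixes $t$ and~$x$, the functions $\hat A_j$ and $\hat A_j\circ\sigma$ satisfy the
  same equation. By~\eqref{jump}, $\Delta$ is D-algebraic over $\set C(x,y)$ with respect to
  the corresponding derivation.

  For the variable~$x$, this derivation is $\partial_x-(S_x/S_y)\partial_y$, which is tangent
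  to~$C$. Clear denominators in the equation for~$\Delta$, remove the largest possible power
  of the equation of~$C$, and restrict to~$C$. This gives the claim. The variable $y$ is
  treated in the same way at~$p_2$.

  For the variable~$t$, the derivation is a rational multiple of~$\partial_y$. The same
  argument at $p_2$ shows that $\Delta$ is D-algebraic with respect to~$\partial_x$ as well.
  So for some $k$ and~$l$, the function $\partial_x^k\Delta$ is a rational function over
  $\set C(x,y)$ of lower $x$-derivatives, and $\partial_y^l\Delta$ of lower $y$-derivatives.
  Every partial derivative of order at least $k+l$ is then a rational function of derivatives
  of lower order. Thus all of them lie in a finitely generated field, and $\Delta$ is
  D-algebraic with respect to the tangent derivation too.
\end{proof}

\subsection{What is still missing}

With small steps, the set $I$ is empty, the two reflections are automorphisms of an elliptic
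curve, and one can turn to difference Galois theory. In our situation there need not be any
algebraic curve on which both reflections act, and the factor $R$ involves further algebraic
functions.

We are going to make use of this factor. It singles out $m-1$ of the $n_2-2$ roots other than
$y$ and~$y'$. This is a nonempty proper subset, because $m_2,M_2\geq2$. The subset was chosen
by comparing absolute values, and a field automorphism has no reason to respect such a choice.
What we need is an automorphism that changes it at one reflection in a long chain of
reflections and leaves everything else in place.

\section{A Wielandt-Style Approach}\label{groups}

\subsection{The orbit as a graph}

We first justify the remark on coprime jumps in Theorem~\ref{main}.

\begin{lemma}
  If $m_k,M_k\geq2$ are coprime and $n_k\geq7$, then $G_k\supseteq\Alt(n_k)$.
\end{lemma}

\begin{proof}
  The group is transitive, because $K$ is linear in~$t$. At $t=0$ there are $m_k$ roots of
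  order $t^{1/m_k}$ and $M_k$ roots of order $t^{-1/M_k}$, so the local monodromy is the
  product of an $m_k$-cycle and a disjoint $M_k$-cycle. By coprimality, each of the two cycles
  belongs to~$G_k$. A block of imprimitivity that meets both supports is preserved by both
  cycles and contains all roots. If no block meets both, the block size divides $m_k$ and
  $M_k$. Hence $G_k$ is primitive. A primitive group containing a nontrivial cycle with at
  least three fixed points contains the alternating group~\cite{Jones}, and the shorter cycle
  qualifies.
\end{proof}

Now specialize $t=t_0$. As $t_0$ is transcendental over the weights, this amounts to an
extension of constants, and it does not change the size of the orbit. The Galois group of
$K(t_0;x,Y)$ over $\set C(x)$ is the geometric Galois group, a normal subgroup of~$G_2$. It is
not trivial, since a loop around $x_+$ exchanges $y$ and~$y'$. So it still contains
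$\Alt(n_2)$. The same applies to the other coordinate.

Take two copies of $\overline\cK\setminus\set C$, whose elements we call vertices of the first
and of the second type. Join $\xi$ in the first copy to $\eta$ in the second if
$t_0S(\xi,\eta)=1$, and keep only the connected component of the edge $e_0=(x,y)$. The edges
of this graph are the elements of the orbit. Let $\cL$ be the field generated over $\set C$ by
its vertices, and let $\Gamma$ be the group of those $\set C$-automorphisms of $\cL$ that
preserve the vertices of each type. This is essentially the setting of \cite{BH,Kri}.

An automorphism of $\overline\cK$ over $\set C$ that fixes a vertex~$w$ preserves the
component. Hence $\cL/\set C(w)$ is a Galois extension, and its group is the
stabilizer~$\Gamma_w$. This group induces the alternating or the symmetric group on the
neighbors of~$w$, of which there are at least seven. In particular, $\Gamma$ is transitive on
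edges, and on paths of length two with given types. Throughout, a \emph{path} is a sequence of
consecutively adjacent vertices with $w_{i-1}\neq w_{i+1}$.

\subsection{Tied paths}

The arguments of this subsection follow a pattern that goes back to Wielandt~\cite{Wie} and is
familiar from the work of Burger and Mozes~\cite{BuMo} and Radu~\cite{Radu} on groups acting
on trees. Recall that a subgroup is subnormal if it is linked to the whole group by a finite
chain of subgroups, each normal in the next. Intersections of subnormal subgroups are
subnormal.

\begin{lemma}\label{wielandt}
  Let a group $G$ induce $\Alt(n)$ or $\Sym(n)$ on a set of $n\geq5$ points. A subnormal
  subgroup of $G$ that acts nontrivially induces at least $\Alt(n)$. If two subnormal
  subgroups act nontrivially, so does their intersection.
\end{lemma}

\begin{proof}
  The first claim holds because $\Alt(n)$ is simple. For the second, take chains
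  $G=H_0\trianglerighteq H_1\trianglerighteq\cdots$ and
  $G=H'_0\trianglerighteq H'_1\trianglerighteq\cdots$ leading to the two subgroups. We show
  by induction on $i+j$ that $H_i\cap H_j'$ acts nontrivially. This is clear if $ij=0$.
  Otherwise $H_i\cap H'_{j-1}$ and $H_{i-1}\cap H'_j$ are normal in
  $H_{i-1}\cap H'_{j-1}$, and both induce at least $\Alt(n)$. Their commutator lies in
  $H_i\cap H'_j$ and again induces $\Alt(n)$.
\end{proof}

Let $\Gamma^1_w$ be the subgroup that fixes $w$ and all its neighbors. For a path
$\pi=(w_0,\dots,w_d)$ with $d\geq1$, put
\[
  H(\pi):=\Gamma^1_{w_1}\cap\dots\cap\Gamma^1_{w_d}.
\]
Each partial intersection fixes the next vertex of the path, so $H(\pi)$ is subnormal in the
stabilizer $\Gamma_{w_0w_1}$ of the first edge. On the neighbors of $w_0$ other than~$w_1$, it
therefore either acts trivially or induces at least the alternating group. In the first case
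we call $\pi$ \emph{tied}.

\begin{lemma}\label{dichotomy}
  If tied paths start at vertices of both types, then the orbit is finite.
\end{lemma}

\begin{proof}
  Let $(w_0,\dots,w_d)$ be shortest among the tied paths that start at a vertex of the type
  of~$w_0$. Put $U=\Gamma^1_{w_1}\cap\dots\cap\Gamma^1_{w_{d-1}}$, or $U=\Gamma_{w_0w_1}$ if
  $d=1$. We begin with two observations.

  (i) \emph{$U$ acts nontrivially on the neighbors of $w_0$ and on those of~$w_d$, and
  $U\cap\Gamma^1_{w_0}=U\cap\Gamma^1_{w_d}$.} By minimality, $U$ induces at least the
  alternating group on the remaining neighbors of~$w_0$. As the path is tied, this action is a
  quotient of the action at~$w_d$. The latter is thus nontrivial, and it is alternating or
  symmetric because $U$ is subnormal in $\Gamma_{w_{d-1}w_d}$. Its proper quotients have order
  at most two, so the two actions have the same kernel.

  (ii) \emph{If $1\leq k<d$ and $g\in\Gamma$ normalizes~$U$, fixes $w_0,\dots,w_k$ and moves
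  $w_{k+1}$, then the path $\pi'=(w_d,\dots,w_k,gw_{k+1},\dots,gw_d)$ is tied.} Conjugating
  (i) by $g$ gives $U\cap\Gamma^1_{gw_d}=U\cap\Gamma^1_{w_d}$. So $U\cap H(\pi')$ acts
  trivially at~$w_d$, whereas $U$ does not. By Lemma~\ref{wielandt}, $H(\pi')$ acts trivially.

  Now let $d$ be the least length of any tied path. If $d\geq3$, then
  $(w_{d-1},\dots,w_0)$ is not tied, so its group contains an element that moves~$w_d$. This
  element fixes $w_0,\dots,w_{d-1}$ and normalizes~$U$, and (ii) produces a tied path of
  length two. Hence $d\leq2$.

  If $d=1$, then (i) says that $\Gamma^1_v=\Gamma^1_u$ for adjacent vertices $v$ and~$u$. This
  group then fixes every vertex and is trivial.

  Let $d=2$. Use the letter $v$ for vertices of the type at which the tied path starts, and
  $u$ for the other type. By~(i), the group
  \[
    Z_u:=\Gamma^1_u\cap\Gamma^1_v
  \]
  does not depend on the neighbor $v$ of~$u$. Next, let $(w_0,\dots,w_{d'})$ be a shortest
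  tied path starting at a vertex~$u$, and let $U$ be its group as above. There are three
  cases.

  If $d'=2$, then $\Gamma_u^1\cap\Gamma_v^1$ does not depend on the neighbor $u$ of $v$
  either. So it is the same group for all edges, and it is trivial.

  If $d'\geq3$ is odd, then $U\subseteq\Gamma^1_{w_{d'-2}}\cap\Gamma^1_{w_{d'-1}}
  =Z_{w_{d'-1}}\subseteq\Gamma^1_{w_{d'}}$, contrary to~(i).

  If $d'\geq4$ is even, the same inclusion shows that the factor $\Gamma^1_{w_{d'-1}}$ can be
  dropped from~$U$. The path $(w_{d'-2},\dots,w_0)$ is not tied, so its group contains an
  element that moves $w_{d'-1}$. This element normalizes~$U$, and (ii) with $k=d'-2$ yields
  $d'=4$. Write the path as $(u_0,v,u,v',u_1)$. Then $U=Z_u$ and
  $Z_u\cap\Gamma^1_{u_0}=Z_u\cap\Gamma^1_{u_1}$. The group $\Gamma^1_u$ normalizes~$Z_u$. As
  no path of length one is tied, it is transitive on the neighbors of $v$ other than~$u$, and
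  likewise for~$v'$. Intersecting all conjugates of the last identity under~$\Gamma_u^1$, we
  see that the balls of radius two around $v$ and around $v'$ have the same pointwise
  stabilizer. This stabilizer is then the same for all vertices of this type, and it is
  trivial.

  In every case, an element of $\Gamma$ that fixes all vertices within distance two of $e_0$
  is the identity. So $\cL$ is a finite extension of~$\cK$, and $\Gamma$ is a group of
  automorphisms of the compact Riemann surface of~$\cL$. The finite group $\Gamma_x$ has the
  composition factor $\Alt(n_2)$ with $n_2\geq7$, which is impossible in genus zero or one. By
  Hurwitz's theorem $\Gamma$ is finite, and so is the set of edges.
\end{proof}

This also gives the test announced in the introduction. Let $\cL_\ell$ be the field generated
by the vertices within distance $\ell$ of~$e_0$. In the situation of Lemma~\ref{dichotomy} we
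have $\cL_2=\cL$. Otherwise, no tied path starts at the vertices of some type. Take a path of
length~$\ell$ that leads away from $e_0$ and ends at such a vertex~$w$. By
Lemma~\ref{wielandt}, the group fixing $\cL_\ell$ moves some neighbor of~$w$, so
$\cL_{\ell+1}\neq\cL_\ell$ for all $\ell\geq1$. Hence \emph{the orbit is finite if and only if
$\cL_3=\cL_2$}.

\subsection{Proof of Theorem~\ref{main}}

Suppose that the orbit is infinite and that $F$ is D-algebraic in one of its variables. By
Lemma~\ref{dichotomy}, there is a type, which we call \emph{free}, at whose vertices no tied
path starts. By Lemma~\ref{inherit}, the nonzero function $\Delta$ on $C$ is D-algebraic
over~$\cK$.

Let $D=d/dx$, extended to~$\cL$, and let $\cL\{Z\}=\cL[Z,DZ,D^2Z,\dots]$ be the ring of
differential polynomials. Replacing $D$ by another nonzero $\set C$-derivation of $\cL$ only
changes the generators of this ring. So $\Gamma$ acts on it, with $\gamma$ sending $D^kZ$ to
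$(\gamma D\gamma^{-1})^kZ$. For $c\in\cL^\times$ we write $P^{[c]}(Z):=P(cZ)$. Both operations
preserve order and irreducibility, and $\gamma(P^{[c]})=(\gamma P)^{[\gamma c]}$. We write
$P\sim P'$ if $P$ and $P'$ differ by a factor in~$\cL^\times$.

\emph{Step 1: the minimal equation and its two symmetries.} Let $h$ be minimal such that
$\Delta,D\Delta,\dots,D^h\Delta$ are algebraically dependent over~$\cK$. Their irreducible
relation over $\cK$ holds all along~$J$. Embed $\cL$ over $\cK$ into the algebraically closed
field of convergent Puiseux series on $C$ at~$p_1$, and let $P$ be the irreducible factor over
$\cL$ of that relation which vanishes at~$\Delta$. Up to~$\sim$, it is the only irreducible
element of $\cL\{Z\}$ of order at most $h$ that vanishes at~$\Delta$. The irreducible factors
are conjugate under $\Gal(\cL/\cK)$, so we can choose an embedding at $p_2$ that leads to the
same~$P$.

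The function $\sqrt{x_+-x}$ is a local coordinate on $C$ at~$p_1$, and $\sigma$ changes its
sign. This substitution extends to an automorphism of the Puiseux field, which commutes
with~$D$ and induces an element $\sigma_1\in\Gamma_x$ exchanging $y$ and~$y'$. Apply it to the
equation $P(\Delta)=0$ and use~\eqref{refl}. Together with the same argument at~$p_2$, which
produces $\sigma_2\in\Gamma_y$, this gives
\begin{equation}\label{twist}
  P\sim(\sigma_1P)^{[R_1]},\qquad P\sim(\sigma_2P)^{[R_2]},
\end{equation}
where $R_1,R_2\in\cL^\times$ are the factors of Lemma~\ref{reflect}.

\emph{Step 2: a chain of reflections.} Let $\gamma_j=\sigma_1\sigma_2\sigma_1\cdots$, with $j$
factors. The edges $e_j=\gamma_je_0$ form a path $w_0=y$, $w_1=x$, $w_2=y',\dots$, where $e_j$
joins $w_j$ and~$w_{j+1}$. Call the neighbors of $w_j$ other than $w_{j-1}$ and $w_{j+1}$ its
\emph{side neighbors}. There are at least five of them. Applying $\gamma_{j-1}$
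to~\eqref{twist} gives $\gamma_{j-1}P\sim(\gamma_jP)^{[\rho_j]}$, with
\[
  \rho_j=-\Bigl(\frac{w_{j-1}}{w_{j+1}}\Bigr)^{\mu_j}\prod_{\eta\in I_j}\kappa_j(\eta),
  \qquad \kappa_j(\eta):=\frac{w_{j+1}-\eta}{w_{j-1}-\eta}.
\]
Here $\mu_j\in\{m_1,m_2\}$, and $I_j$ is a nonempty proper subset of the side neighbors
of~$w_j$. Hence, for every~$N$,
\begin{equation}\label{chain}
  P\sim(\gamma_NP)^{[\rho_1\cdots\rho_N]}.
\end{equation}

\emph{Step 3: disturbing one link of the chain.} Choose $\ell$ such that the coefficients of
$P$ lie in~$\cL_\ell$. An element of $\Gamma$ that fixes all vertices within distance $\ell$
of $e_0$ commutes with $D$ and fixes~$P$. By conjugation, an element that fixes all vertices
within distance $\ell$ of $e_N$ fixes~$\gamma_NP$. Take $N$ so large that there are $h+1$
indices $j$ with $\ell+2<j<N-\ell-2$ for which $w_j$ is of the free type, and let $j$ be one of
them.

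Consider the vertices $w_i$ with $0\leq i\leq N+1$ and $i\neq j$, and the vertices within
distance $\ell$ of $e_0$ or~$e_N$. Each of them is the end of a path $\pi$ that starts at $w_j$
with one of the edges $e_{j-1},e_j$. None of these finitely many paths is tied. Let $G$ be the
stabilizer of $w_{j-1}$, $w_j$ and~$w_{j+1}$. The groups $H(\pi)\cap G$ are subnormal in~$G$
and act nontrivially on the side neighbors of~$w_j$. By Lemma~\ref{wielandt}, their
intersection induces all even permutations of these side neighbors.

Pick side neighbors $\eta\in I_j$ and $\eta'\notin I_j$. Among the remaining ones, two lie on
the same side of the partition defined by~$I_j$. So the intersection contains an element $g_j$
that exchanges $\eta$ and~$\eta'$ and maps $I_j\setminus\{\eta\}$ to itself. It fixes $P$,
$\gamma_NP$ and all neighbors of $w_i$ for $1\leq i\leq N$, $i\neq j$. In particular it fixes
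these~$\rho_i$, whereas
\[
  g_j\rho_j=c_j\rho_j,\qquad c_j:=\kappa_j(\eta')/\kappa_j(\eta).
\]
Applying $g_j$ to~\eqref{chain} and comparing with~\eqref{chain}, we obtain
\begin{equation}\label{invariant}
  P^{[c_j]}\sim P.
\end{equation}

The function $c_j$ is not constant. Otherwise, since $G$ is doubly transitive on the side
neighbors, the quotient $\kappa_j(\eta')/\kappa_j(\eta)$ would be one and the same
constant~$\lambda$ for all pairs of distinct side neighbors. Three of them would give
$\lambda^2=\lambda$, so $\lambda=1$, although $\kappa_j$ is injective. Thus
$\omega_j:=Dc_j/c_j\neq0$. Moreover $g_j\omega_j=-\omega_j$, and $g_j\omega_i=\omega_i$ for the
other chosen indices~$i$. It follows that the $h+1$ functions $\omega_j$ are linearly
independent over~$\set C$.

\emph{Step 4: too many symmetries.} We finish with an observation of the kind used in
parametrized difference Galois theory~\cite{HS}. Put $W=DZ/Z$ and split $P$ into homogeneous
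parts, $P=\sum_dZ^dP_d(W)$, where the $P_d$ are differential polynomials of order less
than~$h$. Then $P^{[c_j]}=\sum_dZ^dc_j^dP_d(W+\omega_j)$.

If $h=0$, then $P$ is an irreducible polynomial in $Z$ with a nonzero root, so it has at least
two terms. Then \eqref{invariant} makes $c_j$ a root of unity, which it is not.

If $h>0$, some $P_d$ is not constant. Let $P^*$ be its homogeneous part of top degree~$k\geq1$.
By~\eqref{invariant}, $P_d(W+\omega_j)$ is a multiple of $P_d(W)$, and the terms of degree $k$
show that the two are equal. The terms of degree $k-1$ then give
\[
  \sum_{i<h}\frac{\partial P^*}{\partial(D^iW)}\,D^i\omega_j=0.
\]
Extracting the coefficient of a suitable monomial, we get a nontrivial linear differential
equation over~$\cL$, of order less than~$h$ and independent of~$j$, that is satisfied by all
the~$\omega_j$. Such an equation cannot have $h+1$ solutions that are linearly independent
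over~$\set C$. This contradiction proves Theorem~\ref{main}.\qed

\section{Two-Sided Tandem Walks}\label{family}

We turn to the models~\eqref{tandem} and Theorem~\ref{second}. They are not Hadamard models:
the coefficients $c_p$ of $y^p$ and $d_rx$ of $y^{-r}$ are not proportional, and the same holds
in the other coordinate. Put
\[
  \varphi(\zeta)=\sum_{k=0}^pc_k\zeta^{k+1}-\sum_{k=1}^rd_k\zeta^{-k},\qquad
  \Phi(\zeta)=\zeta-t\varphi(\zeta).
\]
With $u=1/x$, the step polynomial is the divided difference of~$\varphi$, so that
\[
  K=\frac{\Phi(u)-\Phi(y)}{u-y}.
\]
Hence, for $t=1/S(x,y)$, every element of the orbit has the form $(1/\zeta,\zeta')$ with
$\Phi(\zeta)=\Phi(\zeta')=\Phi(y)$, and the orbit is finite.

Let $t\neq0$ be so small that $|t\varphi|<1/4$ for $1/2\leq|\zeta|\leq2$ and that $\Phi$ maps
the unit circle bijectively onto a Jordan curve~$\gamma$. For $|z|=1$ and $w=\Phi(z)$,
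Rouch\'e's theorem shows that $\Phi(\zeta)-w$ has, besides~$z$, exactly $p$ roots $a_i$ with
$|a_i|>2$ and $r$ roots $b_j$ with $|b_j|<1/2$. Write
\[
  \Phi(\zeta)-w=\beta\,(\zeta-z)\,L(\zeta)\,s(\zeta),\qquad
  L(\zeta)=\prod_i\Bigl(1-\frac\zeta{a_i}\Bigr),\qquad
  s(\zeta)=\prod_j\Bigl(1-\frac{b_j}\zeta\Bigr).
\]
Here $\beta$ and the coefficients of $L$ and $s$ are algebraic functions of $z$ and~$t$. By
Rouch\'e's theorem again, $L$ continues holomorphically in $w$ to the inside of~$\gamma$, and
$s$ to the outside, with $s\to1$ as $w\to\infty$. We claim that for walks from the origin and
$|x|,|y|\leq1/2$,
\begin{equation}\label{formula}
  F(t;x,y)=\frac1{2\pi i}\oint_{|z|=1}
   \frac{(1-xy)\,\Phi'(z)\,dz}{\beta^2\,(1-xz)\,(z-y)\,s(1/x)\,L(y)}.
\end{equation}

The right-hand side $\tilde F$ is holomorphic in $x$ and~$y$, and in $t$ near~$0$. The series
$F$ is the only power series for which the part of $KF$ with nonnegative exponents in $x$ and
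$y$ equals~$1$, since this condition is the step-by-step recurrence. So let us compute this
part for $K\tilde F$, on the torus $|x|=|y|=1/2$. From
$(u-y)K=(\Phi(u)-w)-(\Phi(y)-w)$ we get
\[
  K\tilde F=\frac1{2\pi i}\oint_\gamma
   \biggl(\frac{L(u)}{\beta\,(z-y)L(y)}+\frac{s(y)}{\beta\,(u-z)s(u)}\biggr)dw.
\]
The numerator $L(u)$ is $1$ plus negative powers of~$x$, the numerator $s(y)$ is $1$ plus
negative powers of~$y$, and the reciprocals of the denominators are power series in $y$ and
in~$x$, respectively. The nonnegative part is therefore obtained by replacing both numerators
by~$1$. It equals
\[
  \frac1{2\pi i}\oint_\gamma\frac{s(y)\,dw}{w-\Phi(y)}
  +\frac1{2\pi i}\oint_\gamma\frac{L(u)\,dw}{\Phi(u)-w}.
\]
The first integrand is holomorphic outside~$\gamma$ and behaves like $1/w$ at infinity. The
second is holomorphic inside~$\gamma$. The sum is $1+0$, which proves~\eqref{formula}.

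Finally, $\log\beta$, $\log L$ and $\log s$ are the constant, positive and negative parts in
$\zeta$ of $\log(1-tS(1/\zeta,z))$. So their coefficients of $t^n$ are Laurent polynomials in
$z$ with poles of order at most~$rn$. Multiply the integrand of~\eqref{formula} by $z$ and
substitute $y\mapsto yz$ and $t\mapsto tz^{r+1}$. The result is an algebraic power series in
$t,x,y,z$, and $f(n;i,j)$ is its coefficient of $t^nx^iy^jz^{j+(r+1)n}$. These terms are
selected by a Hadamard product with the rational series $1/((1-x)(1-yz)(1-tz^{r+1}))$, after
which we set $z=1$. Algebraic series are holonomic, and both operations preserve
holonomy~\cite{Lip}. This proves Theorem~\ref{second}.\qed

\section{Conclusion}

The small-step classification suggests that a walk with an infinite orbit should not be
holonomic. We have confirmed this, in a stronger form, for models whose steps are long in all
four directions, under a hypothesis that can often be checked by looking at four integers. The
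long steps even help, because they supply the extra roots on which the Galois group can act.

We have not reached a classification of all step sets. Our argument needs alternating groups
that remain simple after two points are fixed, so it leaves out the ranges $n_k\leq6$. It also
leaves out the other primitive groups, which were classified by M\"uller~\cite{Mul}, and the
imprimitive ones. The latter include all step sets that are symmetric with respect to an axis,
such as the eight moves of a knight. Nor do we claim that a finite orbit is sufficient for
holonomy. It would be interesting to know whether, once the jumps are coprime and long enough,
the Hadamard models and the two-sided tandem walks are the only holonomic ones, up to symmetry
and rescaling of the weights. An answer would tell us where to stop looking for further
miracles like Gessel's.

\end{document}
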